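\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Schatten-class Truncated Toeplitz Operators\\ via Random Submatrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Throughout, $\mathbb D$ is the open unit disk and $H^2$ is its Hardy space, viewed as a closed subspace of $L^2(\partial\mathbb D)$ with orthogonal projection $P$. An inner function $u$ determines the model space $K_u=H^2\ominus uH^2$, with orthogonal projection $P_u$. The formula $Cg=u\overline{zg}$ defines a conjugation of $L^2(\partial\mathbb D)$ which maps $K_u$ onto itself. Following Sarason \cite{Sarason2007}, the truncated Toeplitz operator with symbol $\phi\in L^2$ is
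$$A_\phi g=P_u(\phi g),$$
defined at first on the dense subspace $K_u\cap H^\infty$. The Hankel matrix of a holomorphic function $f=\sum\hat f(k)z^k$ is
$$\Gamma_f=[\hat f(j+k)]_{j,k\ge0}.$$
Such matrices act on $H^2$ through the basis of monomials.

Let $0<p<\infty$. The Schatten quasi-norm $\|T\|_{S_p}$ is the $\ell^p$ quasi-norm of the singular values of $T$, and is infinite unless $T$ extends to a compact operator. Put $\rho(z)=1-|z|^2$ and $d\lambda=\pi^{-1}\rho^{-2}\,dA$, where $dA$ is area measure. The Besov space $B_p$ consists of the holomorphic functions on $\mathbb D$ for which
$$\|f\|_{B_p}=\sum_{k<n}|\hat f(k)|+\|\rho^nf^{(n)}\|_{L^p(\lambda)}$$
is finite. Any integer $n$ with $np>1$ may be used in this definition, and all choices give equivalent quasi-norms \cite{Zhu}. We fix $n\ge2$ with $np>2$. The constants implied by $\lesssim$ and $\asymp$ depend only on $p$ and this choice, unless we say otherwise.

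The main theorem of Lopatto and Rochberg \cite[Theorem 1]{LR} states that, for an analytic symbol $\phi$, taken in $K_u$, and for every $p\in(0,\infty)$, we have $A_\phi\in S_p$ if and only if $C\phi\in B_p$, with comparable norms. They deduce it from the equivalence $\|\Gamma_f\|_{S_p}\asymp\|f\|_{B_p}$, which is due to Peller \cite{Peller1980} for $p\ge1$, and to Peller \cite{Peller1983} and Semmes \cite{Semmes1984} for $p<1$. The deduction is short, and all the difficulty lies in the quoted equivalence. Our aim is to give a short proof of both results, for all $p$, that assumes nothing about Hankel operators.

The hard step is the necessity of the Besov condition for $p<1$, because in that range the $S_p$ quasi-norm of a matrix does not control the $\ell^p$ quasi-norm of its diagonal. Peller's argument rests on computations with convolution operators on cyclic groups; see \cite[Chapter 6]{PellerBook} and the comments in \cite{PellerSurvey}. Another route combines the Adamyan--Arov--Krein theorem with Pekarskii's inequalities for rational functions \cite{Pekarskii}. The closest to ours is the method of Semmes \cite{Semmes1984} and Luecking \cite{Luecking}. There one tests the operator on a family of functions, so that the diagonal of the resulting matrix records the size of the symbol. One then splits the family into widely separated subfamilies, and proves that the off-diagonal part becomes small enough to absorb as the separation grows.

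We keep the testing and the absorption, but we thin the family at random. If each test function is kept with probability $\delta$, then a diagonal entry survives with probability $\delta$ and an off-diagonal entry with probability $\delta^2$. So the off-diagonal part never has to be shown to be small. A bound with any constant is enough, and such a bound comes from the same inequality that proves sufficiency. The comparison of $\delta$ with $\delta^2$ is familiar from the deletion method in combinatorics \cite[Chapter 3]{AlonSpencer} and from the work of Bourgain and Tzafriri on submatrices \cite{BT}. We have not seen it used for Schatten class criteria.

The paper is arranged as follows. Section 2 passes from $A_\phi$ to a Hankel matrix, and Section 3 contains the random selection. Section 4 proves some standard estimates for the test functions, and Section 5 proves the theorems. No interpolation, duality, atomic decomposition or sampling theorem is needed. From operator theory we use the Schmidt decomposition and the following general facts \cite{McCarthy,Simon,Zhu}.
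\begin{enumerate}[(S1)]
\item $\|XTY\|_{S_p}\le\|X\|\,\|T\|_{S_p}\|Y\|$, and the $S_p$ quasi-norm of an infinite matrix is the supremum of those of its finite sections.
\item For $p\le1$, $\|S+T\|_{S_p}^p\le\|S\|_{S_p}^p+\|T\|_{S_p}^p$.
\item For $p\ge1$, $\|\cdot\|_{S_p}$ is a norm, and $\sum_i|M_{ii}|^p\le\|M\|_{S_p}^p$ for every matrix $M$.
\end{enumerate}

\section{Reducing to a Hankel Matrix}

The link between analytic symbols and Hankel operators goes back to Sarason \cite{Sarason1967}. The version in \cite[Lemma 1]{LR} has a rank one error term, which disappears if one works with bilinear forms.

\begin{lemma}\label{reduction}
Let $\phi\in H^2$ and $f=PC\phi$. Then $A_\phi$ is bounded if and only if $\Gamma_f$ is, and in that case they have the same nonzero singular values.
\end{lemma}
\begin{proof}
For $g,h\in H^\infty$ put
$$\beta(g,h)=\langle gh,f\rangle=\langle gh,C\phi\rangle=\int_{\partial\mathbb D}\overline u\,z\phi gh\,\frac{|dz|}{2\pi}.$$
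The matrix of this form in the monomials is the complex conjugate of $\Gamma_f$. Also
\begin{equation}\label{beta}
\beta(g,h)=\langle A_\phi g,Ch\rangle\qquad(g,h\in K_u\cap H^\infty).
\end{equation}
If $\Gamma_f$ is bounded, then $|\beta(g,h)|\le\|\Gamma_f\|\|g\|\|h\|$ for polynomials. Fej\'er means extend this inequality to $H^\infty$, so $A_\phi$ is bounded by \eqref{beta}.

Now let $A_\phi$ be bounded. The form $\beta$ vanishes when either argument is in $uH^\infty$, since the integrand is then in $zH^2$. If $g$ is a polynomial, then so is $P(\overline ug)$, and hence $g-P_ug=uP(\overline ug)\in uH^\infty$. Therefore $\beta(g,h)=\langle A_\phi P_ug,CP_uh\rangle$ for all polynomials $g,h$. Since $C$ is anti-unitary on $K_u$, the matrix $\Gamma_f$ is bounded and has the same nonzero singular values as $A_\phi\oplus0$.
\end{proof}

\section{Random Submatrices}

The next lemma is our substitute for (S3) when $p<1$.

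\begin{lemma}\label{random}
Let $0<p\le1$ and $K\ge1$, and let $M=[M_{ij}]_{i,j\ge1}$ satisfy
$$\sum_{i,j}|M_{ij}|^p\le K\sum_i|M_{ii}|^p<\infty.$$
Then $\sum_i|M_{ii}|^p\le4K\|M\|_{S_p}^p$.
\end{lemma}
\begin{proof}
Form a set $\sigma\subset\{1,\dots,m\}$ by keeping each index independently with probability $\delta=1/(2K)$. The diagonal part of $[M_{ij}]_{i,j\in\sigma}$ is obtained by subtracting the off-diagonal entries one at a time. So (S1) and (S2) give
$$\sum_{i\in\sigma}|M_{ii}|^p\le\|M\|_{S_p}^p+\sum_{i,j\in\sigma,\ i\ne j}|M_{ij}|^p.$$
Take expectations and let $m\to\infty$. With $N=\sum_i|M_{ii}|^p$, we obtain
$$\delta N\le\|M\|_{S_p}^p+\delta^2KN=\|M\|_{S_p}^p+\tfrac12\delta N.\qedhere$$
\end{proof}

\section{Estimates for Test Functions}

The estimates in this section are of a standard kind (compare \cite{Zhu}). Cover $\mathbb D$ by the dyadic boxes
$$Q=\{re^{2\pi i\theta}:\ 2^{-m-1}\le1-r\le2^{-m},\ \ l\le2^m\theta\le l+1\},\qquad m\ge0,\quad 0\le l<2^m.$$

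\begin{lemma}\label{boxes}
Let $F=\rho^s|h|$, with $h$ holomorphic on $\mathbb D$ and $s$ real, and let $q>0$. With constants depending only on $s$ and $q$,
\begin{enumerate}[(a)]
\item $\sum_Q\max_QF^q\asymp\int F^q\,d\lambda$;
\item if $q\le1$, then $\left(\int F\,d\lambda\right)^q\lesssim\int F^q\,d\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Q^*$ be the $2^{-m-2}$-neighborhood of $Q$. On $Q^*$ we have $\rho\asymp2^{-m}$, so the subharmonicity of $|h|^q$ gives $\max_QF^q\lesssim\int_{Q^*}F^q\,d\lambda$. The sets $Q^*$ have bounded overlap, which proves one half of (a). The other half holds because $\lambda(Q)\lesssim1$. For (b), we have $\left(\int F\,d\lambda\right)^q\lesssim\left(\sum_Q\max_QF\right)^q\le\sum_Q\max_QF^q$, and (a) applies.
\end{proof}

For $z\in\mathbb D$ and $g\in H^2$, define
$$x_z(w)=\frac{\rho(z)^{n/2}}{(1-zw)^{(n+1)/2}},\qquad Vg(\zeta)=\rho(\zeta)^{1/2}|g(\overline\zeta)|.$$
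By the Cauchy--Schwarz inequality, $Vg\le\|g\|$ on $\mathbb D$.

\begin{lemma}\label{kernels}
For all $g\in H^2$ and $\zeta\in\mathbb D$,
\begin{equation}\label{continuous}
\int|\langle x_z,g\rangle|^2\,d\lambda(z)\asymp\|g\|^2,\qquad\int Vx_z(\zeta)^p\,d\lambda(z)\lesssim1.
\end{equation}
For any choice of one point $z_Q$ in each box $Q$,
\begin{equation}\label{discrete}
\sum_Q|\langle x_{z_Q},g\rangle|^2\lesssim\|g\|^2,\qquad\sum_QVx_{z_Q}(\zeta)^p\lesssim1.
\end{equation}
In particular, $\|x_z\|\lesssim1$.
\end{lemma}
\begin{proof}
For $s>0$, the $k$th Taylor coefficient of $(1-z)^{-s}$ is comparable to $(k+1)^{s-1}$. For $a>1$, Parseval's identity and the beta integral give
$$\int\Big|\sum_kc_kz^k\Big|^2\rho^a\,d\lambda\asymp\sum_k|c_k|^2(k+1)^{1-a}.$$
The first estimate in \eqref{continuous} follows on taking $s=(n+1)/2$ and $a=n$. Taking $s=(n+1)p/4$ and $a=np/2$, we find that the second integral is
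$$\rho(\zeta)^{p/2}\int|(1-z\overline\zeta)^{-s}|^2\rho(z)^a\,d\lambda(z)\asymp\rho(\zeta)^{p/2}\sum_k(k+1)^{p/2-1}|\zeta|^{2k}\asymp1.$$
As functions of $z$, both $|\langle x_z,g\rangle|$ and $Vx_z(\zeta)$ have the form required in Lemma \ref{boxes}, so \eqref{discrete} follows from \eqref{continuous}. For the last assertion, make $z$ one of the points $z_Q$ and take $g=x_z$.
\end{proof}

\section{The Besov Space Criterion}

\begin{theorem}[Peller, Semmes]\label{hankel}
Let $0<p<\infty$. Then $\|\Gamma_f\|_{S_p}\asymp\|f\|_{B_p}$ for every $f$ holomorphic on $\mathbb D$, each side being finite exactly when the other is.
\end{theorem}
\begin{proof}
Let $f_r(z)=f(rz)$ for $0<r<1$. Then $\Gamma_{f_r}=D_r\Gamma_fD_r$ with $D_r=\operatorname{diag}(r^k)$, so (S1) gives $\sup_r\|\Gamma_{f_r}\|_{S_p}=\|\Gamma_f\|_{S_p}$. The monotonicity of integral means and Fatou's lemma give $\sup_r\|f_r\|_{B_p}=\|f\|_{B_p}$. We may therefore assume that $f$ is holomorphic on a neighborhood of $\overline{\mathbb D}$. Put
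$$G=[\hat f(j+k+n)]_{j,k\ge0},\qquad\Phi=\rho^n|f^{(n)}|.$$
Then $G$ is compact, and $\Phi$ belongs to both $L^1(\lambda)$ and $L^p(\lambda)$. The matrix $G$ is $\Gamma_f$ with its first $n$ columns removed, and each of those columns has norm at most $\|f\|_{H^2}\le\sum_{k<n}|\hat f(k)|+\|G\|$. Thus $\|\Gamma_f\|_{S_p}\asymp\sum_{k<n}|\hat f(k)|+\|G\|_{S_p}$, and it remains to prove that
$$\|G\|_{S_p}^p\asymp\int\Phi^p\,d\lambda.$$

Write $G(g,h)=\sum_{j,k}\hat f(j+k+n)\hat g(j)\hat h(k)$ for $g,h\in H^2$. This form depends only on the product $gh$. Since $x_z(w)^2=\rho(z)^n\sum_k\binom{k+n}{n}z^kw^k$, we have
\begin{equation}\label{diagonal}
|G(x_z,x_z)|=\Phi(z)/n!.
\end{equation}
We also have
$$G(g,h)=\frac1{(n-1)!}\int f^{(n)}(\zeta)\,g(\overline\zeta)h(\overline\zeta)\,\rho(\zeta)^{n+1}\,d\lambda(\zeta).$$
For monomials this is the beta integral, and both sides are bounded forms on $H^2$. Hence
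\begin{equation}\label{bound}
|G(g,h)|\le\int\Phi\cdot Vg\cdot Vh\,d\lambda.
\end{equation}
The integrand is $\rho^{n+1}$ times the modulus of a holomorphic function, so Lemma \ref{boxes}(b) gives
\begin{equation}\label{pbound}
|G(g,h)|^p\lesssim\int\Phi^p\,(Vg)^p\,(Vh)^p\,d\lambda\qquad(p\le1).
\end{equation}

\medskip
\noindent\emph{Necessity.} Let $z_Q$ be a point at which $\Phi$ attains its maximum on $Q$, and consider the matrix $M_{QR}=G(x_{z_Q},x_{z_R})$, indexed by pairs of boxes. By \eqref{discrete}, the map $X:\ell^2\to H^2$ sending the basis vectors to the $x_{z_Q}$ has norm $\lesssim1$. Since $M=X^{\mathsf T}GX$, we have $\|M\|_{S_p}\lesssim\|G\|_{S_p}$. By \eqref{diagonal} and Lemma \ref{boxes}(a),
$$\sum_Q|M_{QQ}|^p\asymp\int\Phi^p\,d\lambda<\infty.$$
So it is enough to show that $\sum_Q|M_{QQ}|^p\lesssim\|M\|_{S_p}^p$. For $p\ge1$ this is (S3). For $p<1$ it follows from Lemma \ref{random}, because \eqref{pbound} and \eqref{discrete} give
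$$\sum_{Q,R}|M_{QR}|^p\lesssim\int\Phi^p\Big(\sum_Q(Vx_{z_Q})^p\Big)^2d\lambda\lesssim\int\Phi^p\,d\lambda\lesssim\sum_Q|M_{QQ}|^p.$$

\medskip
\noindent\emph{Sufficiency for $p\le1$.} Let $\{v_j\}$ be an orthonormal basis with $G^*Gv_j=s_j^2v_j$ and $s_j\ge0$. By \eqref{continuous} and H\"older's inequality,
$$\sum_js_j^p\lesssim\int\sum_js_j^p|\langle x_z,v_j\rangle|^2\,d\lambda(z)\le\int\|Gx_z\|^p\|x_z\|^{2-p}\,d\lambda(z)\lesssim\int\|Gx_z\|^p\,d\lambda(z).$$
Taking the supremum over unit vectors $h$ in \eqref{pbound}, and using $Vh\le1$, we get $\|Gx_z\|^p\lesssim\int\Phi^p(Vx_z)^p\,d\lambda$. Integrating in $z$ and using \eqref{continuous} again gives $\|G\|_{S_p}^p\lesssim\int\Phi^p\,d\lambda$.

\medskip
\noindent\emph{Sufficiency for $p>1$.} Choose orthonormal sequences $\{g_j\}$ and $\{h_j\}$ such that the numbers $G(g_j,h_j)$ are the nonzero singular values of $G$. Write $t=\rho(\zeta)$, and for $d\in\mathbb Z$ put
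$$J_d(t)=\{k\ge0:2^d\le(k+1)t<2^{d+1}\},\qquad V_dg(\zeta)=t^{1/2}\Big|\sum_{k\in J_d(t)}\hat g(k)\overline\zeta^{\,k}\Big|,$$
so that $Vg\le\sum_dV_dg$. In polar coordinates $d\lambda=t^{-2}\,dt\,d\theta/2\pi$, and Parseval's identity gives
$$\int(V_dg)^2\,d\lambda\le\sum_k|\hat g(k)|^2\int_{2^d/(k+1)}^{2^{d+1}/(k+1)}\frac{dt}t\le\|g\|^2.$$
The set $J_d(t)$ has at most $2^{d+1}/t$ elements, and each satisfies $|\zeta|^{2k}\le e^{-kt}\le e^{1-2^d}$. So Bessel's inequality gives
$$\sum_jV_dg_j(\zeta)^2\le t\sum_{k\in J_d(t)}|\zeta|^{2k}\le2^{d+1}e^{1-2^d}=:\varepsilon_d^2,$$
and likewise for $\{h_j\}$. Fix $d,d'$ and let $W_j=V_dg_j\cdot V_{d'}h_j$. By Cauchy--Schwarz, $\int W_j\,d\lambda\le1$ and $\sum_jW_j\le\varepsilon_d\varepsilon_{d'}$. H\"older's inequality now yields
$$\sum_j\Big(\int\Phi W_j\,d\lambda\Big)^p\le\sum_j\int\Phi^pW_j\,d\lambda\le\varepsilon_d\varepsilon_{d'}\int\Phi^p\,d\lambda.$$
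By \eqref{bound} and the triangle inequality in $\ell^p$, we conclude that
$$\|G\|_{S_p}\le\Big(\sum_{d\in\mathbb Z}\varepsilon_d^{1/p}\Big)^2\|\Phi\|_{L^p(\lambda)}.$$
The series converges, and the proof is complete.
\end{proof}

\begin{remark}
The two sufficiency arguments adapt known ideas. The first is the usual estimate of a Schatten norm by a Berezin-type transform \cite{Zhu}. The second is Schur's test applied one scale at a time, and the bound it gives is of the type found in \cite{Luecking} and \cite{RS}.
\end{remark}

\begin{theorem}[Lopatto, Rochberg]\label{main}
Let $u$ be an inner function, $\phi\in H^2$ and $0<p<\infty$. Then $A_\phi\in S_p$ if and only if $PC\phi\in B_p$, and
$$\|A_\phi\|_{S_p}\asymp\|PC\phi\|_{B_p}$$
with constants independent of $u$ and $\phi$. In particular, for $\phi\in K_u$ we have $A_\phi\in S_p$ if and only if $C\phi\in B_p$, with comparable norms.
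\end{theorem}
\begin{proof}
Combine Lemma \ref{reduction} with Theorem \ref{hankel}. If $\phi\in K_u$, then $C\phi\in K_u$, so $PC\phi=C\phi$.
\end{proof}

\begin{remark}
Replacing $\phi\in H^2$ by $P_u\phi$ changes neither $A_\phi$ nor $PC\phi$, so the normalization $\phi\in K_u$ loses nothing. Conjugate-analytic symbols are covered as well, since $A_{\overline\phi}=A_\phi^*$.
\end{remark}

\end{document}
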